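# The critical exchange for discrete breathers in easy-plane classical spin lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider classical spins on $\mathbb Z^d$ with ferromagnetic Heisenberg exchange $J$ and easy-plane single-ion anisotropy $D<0$. We prove that, in every dimension, discrete breathers with frequency above the magnon band exist if and only if $dJ/|D|<2/\sqrt3$. Below this threshold the supremum of their frequencies is exactly $2|D|+dJ$. Nonexistence follows from a sharp bound on the frequency of arbitrary periodic solutions. Existence is proved up to the threshold with exponentially localised excitations whose core is ordered antiferromagnetically along the hard axis. For weak exchange we also show that every frequency between the band edge and $2|D|+dJ$ occurs.

## I. Introduction

A nonlinear lattice can sustain localised time-periodic motion because its linear spectrum is bounded, so that a frequency and all its harmonics can lie outside it. Such discrete breathers are usually constructed by continuation from the anti-continuum limit [1,2]. That method does not determine how strong the coupling may be. Nor does the loss of one branch exclude breathers of another shape.

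Zolotaryuk, Flach and Fleurov [3] brought this method to classical spin lattices. They proved existence for easy-axis ferromagnets with small transverse exchange. For easy-plane ferromagnets they computed "out-of-plane" breathers, in which a few spins encircle the hard axis. These contain higher harmonics and have no continuum counterpart. Their frequencies run from the magnon band edge to a limit near $2|D|$.

Speight and Sutcliffe [4] treated monochromatic breathers in easy-axis chains. Khalack, Zolotaryuk and Christiansen [5] computed many further out-of-plane configurations, and Noble [6] proved the existence of out-of-plane breathers in weakly coupled chains. To my knowledge, no earlier result identifies the range of exchange in which the easy-plane model has breathers, or their highest frequency.

This paper determines both, for all breathers that do not resonate with the magnon band:

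* They exist if and only if $dJ/|D|<2/\sqrt3$.
* When they exist, the supremum of their frequencies is $2|D|+dJ$, and it is not attained.
* For weak exchange their frequencies fill the whole interval from the band edge to this supremum.

The model and its dispersion laws are given in Sec. II. Section III proves the frequency bound. Section IV constructs breathers up to the critical exchange, and Sec. V treats weak exchange. Section VI summarises the results and what remains open.

## II. Hamiltonian and equations of motion

Let $S_n$, $n\in\mathbb Z^d$, be unit vectors, let $e$ be the unit vector along the hard axis $Z$, and put $z_n=e\cdot S_n$. The Hamiltonian is

$$H=\frac J2\sum_{\langle nm\rangle}(1-S_n\cdot S_m)+|D|\sum_n z_n^2,\qquad J>0, \tag{1}$$

where each nearest-neighbour bond is counted once. For $d=1$ this gives the equations of Ref. [3]. (Their two-dimensional equations correspond to replacing $J$ by $2J$.)

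We measure energy and frequency in units of $2|D|$ and set

$$\varepsilon=\frac{J}{4|D|},\qquad \eta=2d\varepsilon=\frac{dJ}{2|D|}.$$

The Landau–Lifshitz equations are then

$$\dot S_n=S_n\times(\mathcal HS)_n,\qquad (\mathcal HS)_n=(e\cdot S_n)e-\varepsilon\sum_{m\sim n}S_m . \tag{2}$$

Put $g(q)=d^{-1}\sum_i\cos q_i$. Spin waves about the ground state $S_n=e_x$ satisfy $\omega^2=\lambda(1+\lambda)$ with $\lambda=\eta(1-g(q))$. They fill the band $[0,\omega_\pi]$, where

$$\omega_\pi^2=2\eta(1+2\eta).$$

We shall also need the Néel state $S_n=(-1)^{n_1+\dots+n_d}e$. Its spin waves satisfy $\omega^2=(1+\eta)^2-\eta^2g(q)^2$ and fill $[\sqrt{1+2\eta},\,1+\eta]$. The two upper edges are ordered as follows:

$$\omega_\pi<1+\eta\iff\eta<1/\sqrt3 .$$

A *breather* is a nonconstant time-periodic solution of (2) with finite energy. Its frequency is $\omega=2\pi/T$, where $T$ is the least period. It is *non-resonant* if no $k\omega$ with $k\ge1$ lies in the magnon band, that is, if $\omega>\omega_\pi$.

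A solution is *reversible* if $S^x_n$ and $S^z_n$ are even in time and $S^y_n$ is odd, as in Ref. [3]. The breathers constructed below are reversible. The upper bound does not assume this.

## III. Upper bound for the frequency

Yorke's theorem [7] bounds the frequency of a periodic orbit by the Lipschitz constant of the vector field. Here that constant is at least $1+2\eta>\omega_\pi$, so the theorem cannot exclude breathers. We use Wirtinger's inequality, as in the proof of Ref. [8], but with one more time derivative. The problem then reduces to an inequality on a single bond.

**Theorem 1.** *Every nonconstant periodic solution of (2), localised or not, satisfies*

$$\omega\le\Omega:=\max\{\omega_\pi,\,1+\eta\}.$$

*If $\eta<1/\sqrt3$, every breather has $\omega<1+\eta$. If $\eta\ge1/\sqrt3$, there is no non-resonant breather.*

### A. An inequality for one bond

For unit vectors $S_n,S_m$ and tangent vectors $\xi_n\perp S_n$, $\xi_m\perp S_m$, define

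$$U_n=z_n\,\xi_n\times e+(e\cdot\xi_n)\,S_n\times e,\qquad V_n=z_n\,\xi_n\times e+[e\cdot(S_n\times\xi_n)]\,e,$$

$$X_{nm}=S_m\times\xi_n-S_n\times\xi_m,\qquad \tilde X_{nm}=S_m\times(\xi_n-\xi_m),$$

$$f_{nm}=z_n^2|\xi_n|^2+\eta\,(U_n\cdot\tilde X_{nm}+V_n\cdot X_{nm})+\tfrac14\eta^2|X_{nm}+\tilde X_{nm}|^2 .$$

**Lemma 1.** *Let*

$$F=\tfrac12(f_{12}+f_{21}),\qquad \mathcal N=\tfrac12(|\xi_1|^2+|\xi_2|^2),\qquad x=\tfrac12(1+S_1\cdot S_2),\qquad y=1-x.$$

*Then*

$$F\le[x\,\omega_\pi^2+y(1+\eta)^2]\,\mathcal N\qquad(\eta\ge\tfrac12), \tag{3}$$

$$F\le(1+\eta)^2\mathcal N-\tfrac12(1-4\eta^2)\sum_{i=1,2}(1-z_i^2)|\xi_i|^2\qquad(\eta\le\tfrac12). \tag{4}$$

*In particular $F\le\Omega^2\mathcal N$ for every $\eta$.*

*Proof.* The letters introduced here are local to this proof.

**(i) Explicit form.** Write $F=C+\eta B+\eta^2A$, and put $c=S_1\cdot S_2=x-y$ and $\zeta_i=e\cdot\xi_i$. Expanding the scalar products of cross products gives

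$$\begin{aligned}2B={}&-4z_1z_2\mathcal N+(z_1+z_2)^2\,\xi_1\cdot\xi_2+c(\zeta_1-\zeta_2)^2\\&+2z_1\zeta_1\,S_2\cdot\xi_1+2z_2\zeta_2\,S_1\cdot\xi_2+[e\cdot(S_1\times\xi_1-S_2\times\xi_2)]\,(e\cdot X_{12}).\end{aligned}$$

Let $P=\sqrt x$ and $Q=\sqrt y$. Choose a right-handed orthonormal frame in which

$$S_{1,2}=(P,\mp Q,0),\qquad e=(\alpha,\beta,\gamma),\qquad \xi_{1,2}=(Qu,Ps,w)\pm(Qs,Pu,v).$$

This covers all pairs of tangent vectors, and $\mathcal N=u^2+s^2+v^2+w^2$. With $\zeta_+=\alpha Qu+\beta Ps+\gamma w$ and $\zeta_-=\alpha Qs+\beta Pu+\gamma v$, we obtain

$$C=(x\alpha^2+y\beta^2)\mathcal N-4PQ\alpha\beta(us+vw),$$

$$A=(4x+y)\mathcal N-A_1,\qquad A_1=9xy\,u^2+x(4+y)s^2+4x\,w^2\ge0,$$

$$\begin{aligned}B={}&2y\beta^2\mathcal N-4x\alpha^2(xu^2+ys^2+v^2)+4xQ\alpha(u\zeta_++s\zeta_-)-4yP\beta(u\zeta_-+s\zeta_+)\\&+2c\zeta_-^2+2x(\gamma Pu-\beta v)^2-2y(\alpha w-\gamma Qu)^2 .\end{aligned}$$

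Put $G=\mathcal N-B/2$. Since $\alpha^2+\beta^2+\gamma^2=1$,

$$\begin{aligned}G={}&[(1+2xc)\alpha^2+4xy\beta^2+2y\gamma^2]u^2+[(1-cy)\alpha^2+x(1+2y)\beta^2+\gamma^2]s^2\\&+[(1+2x)\alpha^2+2y\gamma^2]v^2+[(1+y)\alpha^2+x\beta^2+\gamma^2]w^2\\&-6cPQ\alpha\beta\,us-2Q\alpha\gamma\,[uw+(2x-y)sv]+2yP\beta\gamma\,(sw+2uv).\end{aligned}$$

**(ii) $G\ge0$.** For positive $a_i$ define

$$R(a_1,a_2,a_3,a_4;k)=a_1(\alpha u)^2+a_2(P\beta s)^2+a_3(\alpha s)^2+a_4(PQ\beta u)^2+2k\,PQ\alpha\beta\,us .$$

By the arithmetic–geometric mean inequality, $R\ge0$ if $y=0$ or if

$$|k|\le\sqrt{a_1a_2/y}+\sqrt{a_3a_4}. \tag{5}$$

Completing squares gives

$$\begin{aligned}G={}&(\alpha w-Q\gamma u)^2+(yP\beta s+\gamma w)^2+(\gamma s-2xQ\alpha v)^2+\tfrac12(y\alpha s+2PQ\beta u+2Q\gamma v)^2\\&+y\gamma^2u^2+(1+2x-4x^2y)\alpha^2v^2+(y\alpha^2+x\beta^2)w^2\\&+R\big(1+2xc,\ 1+2y-y^2,\ 1-y+\tfrac32y^2,\ 2;\ 5y-3\big).\end{aligned} \tag{6}$$

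The first two lines are nonnegative because $4xy\le1$.

In the last line $a_3a_4\ge1$. Also $a_1a_2\ge1$: for $y\le\frac12$ both factors are at least 1, and for $y\ge\frac12$ they are at least $\frac34$ and $\frac74$. Condition (5) therefore follows from $|5y-3|\le1+y^{-1/2}$. This holds because the left side is at most 2 for $y\ge\frac15$, and at most 3 for $y\le\frac15$.

**(iii) $E:=G+\frac14A_1+y\mathcal N-C\ge0$.** We have

$$y\mathcal N-C=(y\gamma^2-c\alpha^2)\mathcal N+4PQ\alpha\beta(us+vw),$$

$$\tfrac14A_1\ge(\alpha^2+\beta^2)\big(\tfrac94xy\,u^2+xs^2+xw^2\big).$$

Add these to (6). Discard the first line of (6) and the remaining $\gamma^2$ terms, all of which are nonnegative. The result is

$$\begin{aligned}E\ge{}&2(Q\alpha v+P\beta w)^2+2x(1-2xy)\alpha^2v^2+2y\alpha^2w^2\\&+R\big(2-\tfrac74xy,\ 2+2y-y^2,\ 1+\tfrac32y^2,\ \tfrac{17}4;\ 5y-1\big).\end{aligned}$$

Now $a_1\ge25/16$, $a_2\ge3y$ and $a_3a_4>4$. The right side of (5) thus exceeds 4, whereas $|5y-1|\le4$. Hence $E\ge0$.

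**(iv) Conclusion.** For $\eta\ge\frac12$,

$$[x\omega_\pi^2+y(1+\eta)^2]\mathcal N-F=E+(\eta^2-\tfrac14)A_1+(2\eta-1)G\ge0 .$$

For $\eta\le\frac12$,

$$(1+\eta)^2\mathcal N-F=4\eta^2E+\eta^2x\mathcal N+2\eta(1-2\eta)G+(1-4\eta^2)(\mathcal N-C).$$

Since $\mathcal N-C=\frac12\sum_i(1-z_i^2)|\xi_i|^2$, this proves (4). ∎

### B. Proof of Theorem 1

Put $\xi=\dot S$. Differentiating (2) gives

$$\dot\xi=M\xi,\qquad \ddot\xi=M\dot\xi+2\,\xi\times\mathcal H\xi,\qquad M\xi:=\xi\times\mathcal HS+S\times\mathcal H\xi ,$$

with cross products taken site by site. Therefore $\xi_n\cdot\ddot\xi_n=\xi_n\cdot(M\dot\xi)_n$.

Since $\mathcal H$ is symmetric, the operator $\tilde M=-M^{\mathsf T}$ is given by $\tilde M\xi=\xi\times\mathcal HS+\mathcal H(S\times\xi)$. Writing $\langle\cdot\rangle_m$ for the average over the $2d$ neighbours of $n$, we have

$$(M\xi)_n=U_n+\eta\langle X_{nm}\rangle_m,\qquad(\tilde M\xi)_n=V_n+\eta\langle\tilde X_{nm}\rangle_m .$$

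Note that $U_n\cdot V_n=z_n^2\,[\,|\xi_n|^2-2(e\cdot\xi_n)^2]\le z_n^2|\xi_n|^2$. For the $\eta^2$ term use $a\cdot b\le\frac14|a+b|^2$ and then convexity of the square. This gives

$$(M\xi)_n\cdot(\tilde M\xi)_n\le\langle f_{nm}\rangle_m .$$

Suppose first that the energy is finite. Then $\xi$ and its time derivatives are bounded in $\ell^2$. Each $\xi_n$ has zero time average. Wirtinger's inequality, integration by parts and Lemma 1 give

$$\omega^2\!\int_0^T\!\|\xi\|^2\le\int_0^T\!\|\dot\xi\|^2=\int_0^T\!(M\xi,\tilde M\xi)\le\frac1{2d}\int_0^T\!\sum_{\langle nm\rangle}(f_{nm}+f_{mn})\le\Omega^2\!\int_0^T\!\|\xi\|^2 . \tag{7}$$

For an arbitrary periodic solution, repeat the calculation with site weights $e^{-\kappa|n|}$. Neighbouring weights differ by a factor $1+O(\kappa)$, so $\Omega^2$ is replaced by $\Omega^2+O(\kappa)$. Letting $\kappa\to0$ gives $\omega\le\Omega$.

It remains to exclude a breather with $\omega=1+\eta$ when $\eta<1/\sqrt3$. Equality in (7) would force $F=\Omega^2\mathcal N$ on every bond at all times. Choose a site $n$ and a time interval on which $\xi_n\ne0$.

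If $\eta<\frac12$, then (4) gives $z_n^2=1$ on this interval. The spin is then at rest, a contradiction.

If $\frac12\le\eta<1/\sqrt3$, then (3) gives $S_m=-S_n$, and hence $\xi_m=-\xi_n$, for every neighbour $m$. This propagates through the lattice and contradicts $\xi\in\ell^2$. ∎

## IV. Breathers up to the critical exchange

The bound $1+\eta$ is the top frequency of the Néel state. We therefore embed a finite Néel domain in the ground state and construct exact periodic motions about it. Breathers oscillating about a localised equilibrium were obtained in a weakly coupled DNA model in Ref. [9]. Here the coupling need not be small.

### A. Static cores

Let $\Lambda$ be a cube of side $N\ge2$, and let $\Gamma$ be the set of endpoints of the bonds joining $\Lambda$ to its complement. Put $\theta_n^0=\frac\pi2(-1)^{n_1+\dots+n_d}$ in $\Lambda$ and $\theta^0_n=0$ outside.

The configuration $S_n=(\cos\theta_n,0,\sin\theta_n)$ is static if

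$$\Phi_n:=\tfrac12\sin2\theta_n+\varepsilon\sum_{m\sim n}\sin(\theta_n-\theta_m)=0 .$$

The derivative of $\Phi$ is the symmetric operator

$$(K_1u)_n=u_n\cos2\theta_n+\varepsilon\sum_{m\sim n}\cos(\theta_n-\theta_m)(u_n-u_m).$$

**Lemma 2.** *For $0<\eta<1/\sqrt3$ there is a static solution $\theta=\theta^0+\vartheta$ with*

$$|\vartheta_n|\le\vartheta_*\rho^{\,\mathrm{dist}(n,\Gamma)},\qquad\vartheta_*=\tfrac12\arcsin\eta,\qquad\rho=\frac{2\eta}{1+2\eta}.$$

*At this solution $K_1$ is invertible on $\ell^2$.*

*Proof.* Let $\sigma_n=-1$ in $\Lambda$ and $\sigma_n=1$ outside. Then

$$\sigma_n\Phi_n=\tfrac12\sin2\vartheta_n+\varepsilon\sum_{m\sim n,\ \sigma_m=\sigma_n}\sin(\vartheta_n-\vartheta_m)+b_n ,$$

where $b_n$ comes from the bonds crossing the boundary. A site has at most $d$ such bonds, so $|b_n|\le d\varepsilon=\eta/2$.

On the set $[-\vartheta_*,\vartheta_*]^{\mathbb Z^d}$ it follows that $\pm\sigma_n\Phi_n\ge0$ whenever $\vartheta_n=\pm\vartheta_*$. Map $\vartheta_n$ to $\vartheta_n-\sigma_n\Phi_n$, truncated to $[-\vartheta_*,\vartheta_*]$. This map is continuous in the product topology, so it has a fixed point by the Schauder–Tychonoff theorem. The sign condition forces $\Phi=0$ there.

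For $n\notin\Gamma$ the equation has the form

$$\Big(k_n+\sum_m k_{nm}\Big)\vartheta_n=\sum_m k_{nm}\vartheta_m,\qquad k_n\ge\tfrac12,\quad0<k_{nm}\le\varepsilon.$$

Hence $|\vartheta_n|\le\rho\max_{m\sim n}|\vartheta_m|$, which gives the decay.

Finally, consider $(\sigma u,K_1u)$. Bonds that do not cross the boundary contribute nonnegative terms. A crossing bond contributes $\pm\varepsilon\cos(\theta_n-\theta_m)(u_n^2-u_m^2)$, and on such a bond $|\cos(\theta_n-\theta_m)|\le\sin2\vartheta_*=\eta$. Thus

$$(\sigma u,K_1u)\ge\big(\sqrt{1-\eta^2}-\tfrac12\eta^2\big)\|u\|^2 .$$

The constant is positive, so the symmetric operator $K_1$ is invertible. ∎

### B. Action functional and spatial decay

About a static solution introduce canonical coordinates $w_n=(u_n,v_n)$ by

$$S_n=\Big(\sqrt{1-v_n^2}\cos(\theta_n+u_n),\ v_n,\ \sqrt{1-v_n^2}\sin(\theta_n+u_n)\Big).$$

Then $\dot u=\partial_vH$ and $\dot v=-\partial_uH$. Put $\tau=\omega t$, and let $X^j$ be the space of $2\pi$-periodic functions in $H^j(S^1;\ell^2\times\ell^2)$ with $u$ even and $v$ odd.

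Reversible periodic solutions near the static one are the critical points of

$$\mathcal A_\omega(w)=\frac1{2\pi}\int_0^{2\pi}\Big[H(w)-H(0)-\omega\sum_nv_n\,\partial_\tau u_n\Big]d\tau .$$

Its $L^2$ gradient $\mathcal F_\omega:X^1\to X^0$ is smooth near zero.

The derivative $D\mathcal F_\omega(0)$ preserves the harmonics. On the time average it equals $K_1$. On $(u,v)=(a\cos k\tau,\,b\sin k\tau)$ it equals $\mathcal K(k\omega)$, where

$$\mathcal K(\omega)=\begin{pmatrix}K_1&\omega\\\omega&K_2\end{pmatrix},\qquad(K_2v)_n=-v_n\sin^2\theta_n+\varepsilon\sum_{m\sim n}[v_n\cos(\theta_n-\theta_m)-v_m].$$

Both $K_1$ and $K_2$ have norm at most $1+2\eta$. Let $\mathsf A$ be the adjacency operator of the lattice, and put $L=\eta-\varepsilon\mathsf A$, so that $0\le L\le2\eta$. In the two uniform states,

$$(K_1,K_2)=(1+L,\ L)\quad\text{(ground state)},\qquad K_{1,2}=-1-\eta\pm\varepsilon\mathsf A\quad\text{(Néel state)}. \tag{8}$$

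In the ground state, a spectral value $\lambda$ of $L$ gives the values

$$\lambda+\tfrac12\pm\sqrt{\tfrac14+\omega^2} \tag{9}$$

for $\mathcal K(\omega)$. These are bounded away from zero when $\omega>\omega_\pi$.

**Lemma 3.** *A reversible periodic solution with $\omega>\omega_\pi$ and $\sum_n\|S_n-e_x\|_{H^1}^2<\infty$ approaches $e_x$ exponentially as $|n|\to\infty$, uniformly in time.*

*Proof.* We use exponential weights, as in Ref. [10]. By (8) and (9), the linearisation $\mathcal L:X^1\to X^0$ at the ground state is invertible.

For $|n|>R$, with $R$ large, use the coordinates with $\theta=0$, and set $w_n=0$ for $|n|\le R$. Then $\mathcal Lw=p+b$, where $b$ is finitely supported and $|p_n|\le o(1)\sum_{|m-n|\le1}|w_m|$ as $R\to\infty$.

Multiply by $\chi_n=\exp(\kappa\min\{|n|,R'\})$. Commuting $\chi$ with $\mathcal L$ produces an error $O(\kappa)$, so

$$\|\chi w\|_{X^1}\le C(\kappa+o(1))\|\chi w\|_{X^0}+C_R ,$$

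with constants independent of $R'$. Fix $\kappa$ small and $R$ large, absorb the first term, and let $R'\to\infty$. ∎

### C. Existence proof

We use the finite-dimensional case of the variational bifurcation theorem [11]. Let $\phi_\omega$, $\omega\in[\omega_1,\omega_2]$, be a smooth family of functions near $0\in\mathbb R^k$ with $\nabla\phi_\omega(0)=0$. Suppose that the Hessians at zero for $\omega_1$ and $\omega_2$ are nondegenerate and have different numbers of negative eigenvalues. Then every neighbourhood of zero contains a nonzero critical point of some $\phi_\omega$.

**Theorem 2.** *Let $d\ge1$ and $0<\eta<1/\sqrt3$. The frequencies of exponentially localised breathers are dense in the nonempty interval*

$$I=\big(\max\{\omega_\pi,\sqrt{1+2\eta}\},\ 1+\eta\big).$$

*Proof.* Fix $\omega_1<\omega_2$ in $I$ and take the static core of Lemma 2 with $N$ large. Let $\Lambda_+$ and $\Lambda_-$ be obtained from $\Lambda$ by adding and removing $\lceil\sqrt N\rceil$ layers of sites.

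Outside $\Lambda_+$, the coefficients of $K_1$ and $K_2$ tend uniformly to their ground-state values as $N\to\infty$. Inside $\Lambda_-$, they tend uniformly to their Néel values.

**(i) Reduction to finite dimension.** Let $\mathcal V$ be the space of first harmonics supported in $\Lambda_+$. For $\omega\ge\omega_1$, the compression of $D\mathcal F_\omega(0)$ to $\mathcal V^\perp$ is invertible:

* On the time average this is Lemma 2.
* For $k\ge2$, we have $k\omega>2\sqrt{1+2\eta}>1+2\eta$. Hence $\mathcal K(k\omega)$ has an inverse of norm $O(1/k)$.
* On first harmonics outside $\Lambda_+$, the compression of $L$ has spectrum in $[0,2\eta]$. Formula (9) gives invertibility uniformly in $\omega\ge\omega_1$, and this survives the small change of coefficients.

The implicit function theorem now solves the $\mathcal V^\perp$ equations near zero for $\omega\in[\omega_1,\omega_2]$. Substitution into $\mathcal A_\omega$ gives a smooth function $\phi_\omega$ on a neighbourhood of zero in $\mathcal V$. Its critical points solve (2).

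Up to a positive factor, the Hessian of $\phi_\omega$ at zero is the Schur complement $\mathcal R(\omega)$ obtained from $\mathcal K(\omega)$ by eliminating the sites outside $\Lambda_+$.

**(ii) Counting eigenvalues.** The elimination changes only entries at the boundary of $\Lambda_+$. Thus $\mathcal R(\omega)$ and $\mathcal K(\omega)$ have the same compression to $\Lambda_-$. This compression has codimension $o(N^d)$ in $\mathcal V$ and differs in norm by $o(1)$ from its Néel counterpart.

The Néel compression is diagonalised by sine waves. By (8) its eigenvalues are

$$-(1+\eta)\pm\sqrt{\eta^2g(q)^2+\omega^2},$$

with $q$ on a uniform grid in $[0,\pi]^d$. Let $\nu(\omega)$ be the fraction of $[0,\pi]^d$ on which $\eta^2g(q)^2+\omega^2<(1+\eta)^2$. It is strictly decreasing on $I$.

The level sets of $g$ have measure zero. By the min–max principle, the numbers of negative and of nonpositive eigenvalues of $\mathcal R(\omega_i)$ are therefore both

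$$[\,1+\nu(\omega_i)+o(1)\,]\,N^d,\qquad i=1,2. \tag{10}$$

**(iii) Bifurcation.** Fix $N$ so large that both counts at $\omega_1$ exceed both counts at $\omega_2$.

The matrix $\mathcal R(\omega)$ is analytic for $\omega\ge\omega_1$ and invertible for large $\omega$. Its determinant thus has isolated zeros. Moving $\omega_1$ and $\omega_2$ slightly inwards makes both Hessians nondegenerate, and their numbers of negative eigenvalues remain different.

The bifurcation theorem gives a solution with $\omega\in[\omega_1,\omega_2]$ and a nonzero first harmonic. Its least period is therefore $2\pi/\omega$. By Lemmas 2 and 3 it is exponentially localised. ∎

Theorems 1 and 2 together give the main result, which we state in the original units.

**Corollary.** *In every dimension, the lattice (1) has a non-resonant breather if and only if*

$$\frac{dJ}{|D|}<\frac2{\sqrt3}.$$

*In that case the supremum of the breather frequencies is $2|D|+dJ$, and it is not attained.*

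## V. Weak exchange: the whole frequency range

Continuation at fixed frequency from $J=0$ does not reach the band edge, where the linearised problem becomes singular. The next theorem covers all admissible frequencies with a single restriction on the exchange.

**Theorem 3.**

*(a) For every $d\ge1$ and $0<\delta<1$ there is $\eta_1>0$ with the following property. Let $0<\eta\le\eta_1$ and $\omega_\pi<\omega\le1-\delta$. Choose integers $k_n\in\{0,\pm1\}$, of which a finite nonzero number differ from zero. Then there is an exponentially localised breather of frequency $\omega$ in which spin $n$ winds $k_n$ times around the hard axis per period.*

*(b) For every $d\ge1$ there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, the set of frequencies of non-resonant breathers is exactly $(\omega_\pi,1+\eta)$. Each is realised by an exponentially localised breather.*

### A. Out-of-plane breathers down to the band edge

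*Proof of (a).* Constants $C$ depend only on $d$ and $\delta$. Write $S_n=(r_n\cos\varphi_n,-r_n\sin\varphi_n,z_n)$ with $r_n=\sqrt{1-z_n^2}$. Put $\psi_{nm}=\varphi_n-\varphi_m$ and $j_{nm}=r_nr_m\sin\psi_{nm}$. Equations (2) become

$$\dot z_n=-\varepsilon\sum_{m\sim n}j_{nm}=:\mu_n,\qquad\dot\varphi_n=z_n+h_n,\qquad h_n=\varepsilon\sum_{m\sim n}\Big(\frac{z_nr_m}{r_n}\cos\psi_{nm}-z_m\Big).$$

A bar denotes the time average, and $\tilde z=z-\bar z$. Let $\partial^{-1}$ be the zero-mean antiderivative of a zero-mean function. It is convolution with a sawtooth kernel, so its norm on every $L^p$ is at most

$$T/4\le\pi/(2\sqrt{2\eta}).$$

**(i) Finite boxes.** Take a box with free boundaries containing the core $\{n:k_n\ne0\}$. Write $\varphi_n=k_n\omega t+\tilde\varphi_n$.

Consider continuous $T$-periodic functions with $z_n$ even, $\tilde\varphi_n$ odd, $|z_n-k_n\omega|\le\delta/2$ and $|\tilde\varphi_n|\le5/4$. On this closed convex set, $\mu_n$ is odd with $|\mu_n|\le\eta$, and $h_n$ is even with $|h_n|\le C\eta$. Define

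$$z_n^*=k_n\omega-\bar h_n+\partial^{-1}\mu_n,\qquad\tilde\varphi_n^*=\partial^{-1}\big(\partial^{-1}\mu_n+h_n-\bar h_n\big).$$

Then $|z_n^*-k_n\omega|\le C\sqrt\eta$ and $|\tilde\varphi^*_n|\le\pi^2/8+C\sqrt\eta$. Since $\pi^2/8<5/4$, this continuous compact map preserves the set for small $\eta$. Schauder's theorem gives a solution in the box with the prescribed winding numbers.

**(ii) An estimate independent of the box.** Delete the core sites and their bonds. All norms and scalar products below are sums over the remaining graph, averaged in time. The symbol $O(1)$ denotes quantities bounded independently of the box; it absorbs the finitely many terms caused by the deletion.

On the remaining bonds, $\psi$ is periodic and $|\psi|\le5/2<\pi$. Thus $j$ and $\psi$ have the same sign, $|\psi|\le C|j|$, and $|\psi|\ge\arcsin|j|\ge|j|+|j|^3/6$. Consequently

$$j\psi\ge j^2+j^4/6. \tag{11}$$

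The relations $\tilde z=\partial^{-1}\mu$ and $\bar z=-\bar h$ give

$$\|z\|_p\le C\sqrt\eta\,\|j\|_p+C\eta\|z\|_p+O(1).$$

For small $\eta$ it follows that

$$\|z\|_p\le C\sqrt\eta\,\|j\|_p+O(1),\qquad p=2,4. \tag{12}$$

Let $\nabla$ be the difference operator from sites to bonds, and put $L'=\varepsilon\nabla^*\nabla$, so that $0\le L'\le2\eta$. Apart from bounded terms at sites adjacent to the core,

$$\tilde z=-\varepsilon\nabla^*\partial^{-1}j,\qquad\dot\varphi=(1+L')z+\mathcal P,$$

where

$$|\mathcal P_n|\le C\varepsilon|z_n|\sum_{m\sim n}(z_n^2+z_m^2+\psi_{nm}^2).$$

Integration by parts in time, followed by Wirtinger's inequality, gives

$$\begin{aligned}\varepsilon(j,\psi)&=(\tilde z,\dot\varphi)+O(1)\\&\le(1+2\eta)\,2\eta\,\varepsilon\|\partial^{-1}j\|_2^2+(\tilde z,\mathcal P)+O(1)\\&\le\varepsilon\,\frac{\omega_\pi^2}{\omega^2}\|j\|_2^2+(\tilde z,\mathcal P)+O(1).\end{aligned}$$

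By Hölder's inequality and (12), $|(\tilde z,\mathcal P)|\le C\varepsilon\eta\|j\|_4^4+O(1)$. Combining this with (11),

$$\Big(1-\frac{\omega_\pi^2}{\omega^2}\Big)\|j\|_2^2+\Big(\frac16-C\eta\Big)\|j\|_4^4\le O(1).$$

Choose $\eta_1$ with $C\eta_1<1/6$. This choice is independent of $\omega$ and of the core. Then $\|j\|_2$ is bounded independently of the box, and so are $\|z\|_2$, $\|\dot z\|_2$ and $\|\dot\varphi\|_2$. Since $\varphi$ is odd and periodic outside the core, $\|\varphi\|_2$ is bounded as well.

**(iii) The infinite lattice.** Let the boxes exhaust $\mathbb Z^d$. The Arzelà–Ascoli theorem and a diagonal argument give a reversible solution with the same winding numbers. By Fatou's lemma it satisfies the hypothesis of Lemma 3, so it is exponentially localised. A winding number $\pm1$ makes $T$ its least period. ∎

### B. Frequencies near the upper bound

*Proof of (b).* By Theorem 1 and part (a), it suffices to cover $1-\delta\le\omega<1+\eta$ for one fixed $\delta>0$ and all small $\eta$. We use the static cores of Lemma 2, for which $\vartheta=O(\eta)$. All estimates below are uniform in $N$.

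At $\eta=0$, the energy of a spin outside $\Lambda$ is $\frac12(1-v^2)\sin^2u$. Inside $\Lambda$ it is

$$\tfrac12(1-v^2)\cos^2u=\tfrac12-\tfrac12(u^2+v^2)+\tfrac16u^4+\tfrac12u^2v^2+\dots$$

Let $\mathcal V$ now consist of the functions $w_n=a_n(\cos\tau,\sin\tau)$ supported in $\Lambda$, and let $\Pi$ be the orthogonal projection onto $\mathcal V^\perp$. The uncoupled linear operator equals $\omega-1$ on $\mathcal V$. On $\mathcal V^\perp$ it is uniformly invertible, site by site, for $|\omega-1|\le1/4$.

The rest of $\mathcal F_\omega$ vanishes at zero and has derivative $O(\eta+\sup_n\|w_n\|_{H^1}^2)$. This bound holds for both the $\ell^\infty$ and the $\ell^2$ norm over sites.

Fix a small $a_0>0$, put $\delta=a_0^2/8$, and take $\eta\le a_0^3\le\delta$. For $\max_n|a_n|\le a_0$, the equation $\Pi\mathcal F_\omega=0$ can be solved by contraction in both norms. The solution lies in $X^1$, depends smoothly on $a$, and is $O(a_0^3)$ at every site.

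Substitution into $\mathcal A_\omega$ gives a function $\phi_\omega$ on $[-a_0,a_0]^\Lambda$ with

$$\frac{\partial\phi_\omega}{\partial a_n}=(\omega-1)a_n+\tfrac12a_n^3+O(a_0^4).$$

If $|\omega-1|\le\delta$ and $a_0$ is small enough, this derivative has the sign of $a_n$ whenever $|a_n|=a_0$. The minimum of $\phi_\omega$ is therefore attained in the interior, and it gives a solution of (2).

It remains to show that the minimum is not at $a=0$. Put

$$a_n=\cos\big[\tfrac\pi2(n_1+\dots+n_d)\big]\ \text{ in }\Lambda_-,\qquad a_n=0\ \text{ elsewhere},\qquad\Psi=(a,a).$$

Then $\mathsf Aa=0$ except next to the boundary of $\Lambda_-$. By (8) and Lemma 2,

$$\|\mathcal K(\omega)\Psi-(\omega-1-\eta)\Psi\|=o(\|\Psi\|)\qquad(N\to\infty).$$

The second derivative of $\phi_\omega$ at zero in the direction $a$ is a positive multiple of

$$(\Psi,\mathcal K\Psi)-\big(\Pi\mathcal K\Psi,(\Pi\mathcal K\Pi)^{-1}\Pi\mathcal K\Psi\big)=[\,\omega-1-\eta+o(1)\,]\,\|\Psi\|^2 .$$

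For $\omega<1+\eta$ this is negative when $N$ is large. The minimiser thus has a nonzero first harmonic, so its frequency is $\omega$. Lemma 3 gives exponential localisation. ∎

## VI. Summary and discussion

The existence of non-resonant breathers in the easy-plane ferromagnet is decided by a comparison of two linear spectra. Breathers exist exactly when the top spin-wave frequency of the Néel state, $2|D|+dJ$, exceeds that of the ground state, $2\sqrt{dJ(dJ+|D|)}$. No periodic motion is faster than both, whatever its amplitude, symmetry or harmonic content.

The critical ratio $dJ/|D|=2/\sqrt3\approx1.155$ lies well beyond $(\sqrt5-1)/2\approx0.618$, where the band edge passes the single-spin limit $2|D|$. The exchange field of an antiparallel neighbourhood is what raises the precession frequency above that limit. The breathers constructed near the threshold are small exact oscillations about a large tilted core. At weak exchange, Theorem 3(a) gives out-of-plane breathers of the type computed in Ref. [3], in any dimension and arbitrarily close to the band edge.

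Several questions remain open. Beyond weak exchange, we have proved only that the frequencies are dense in $I$; this is the whole admissible interval when $\eta\ge\frac12$. We have not shown that every admissible frequency occurs there, and the constants in Theorem 3 have not been evaluated. Exceptional breathers with a frequency inside the magnon band are not excluded. The stability of the breathers with a Néel core has not been studied.
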